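\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddF}{d_{dF}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{median}

\title{Near-Optimal Euclidean Embeddings of the Fr\'echet Distance\\ through Averaged Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fr\'echet distance minimizes over all alignments of two curves, which makes it hard to represent by a norm. At SoCG 2017, Driemel and Silvestri pointed out that no non-trivial embedding of it into an $\ell_p$ space was known. For curves with $n$ vertices, their hashing scheme and the general embedding theorems both lose a factor at least linear in $n$. We show that the optimal distortion into Hilbert space, and into $L_p$ for every $p\in[1,2]$, is $\sqrt n$ up to logarithmic factors. For the discrete Fr\'echet distance we embed the entire space of $n$-vertex curves, in any dimension, with distortion $\sqrt n\log^{O(1)}n$. For the continuous distance we obtain distortion $\sqrt n\log^{O(1)}(n\Delta)$ on sets of spread $\Delta$. As a consequence, the randomized communication complexity of $\alpha$-approximating either distance is $1+n/\alpha^2$, again up to logarithmic factors. All upper bounds rest on an average of truncated smoothings, after which any two nearby curves can be traversed together at nearly equal speeds.
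\end{abstract}

\section{Introduction}

Large collections of trajectories and time series need to be searched, clustered and summarized. Many of the tools for these tasks are designed for vectors under the $L_1$ or Euclidean norm. Curves, on the other hand, are often compared by the Fr\'echet distance, under which there is no fixed correspondence between their vertices. An \emph{embedding} bridges this gap by assigning a vector to every curve, so that distances are preserved up to a factor called the \emph{distortion}.

Indyk~\cite{Ind02} gave the first nearest neighbor data structure for the discrete Fr\'echet distance, using product metrics. Embeddings of the Fr\'echet distance are discussed by Indyk and Matou\v{s}ek~\cite{IM04}, who note that curves with $O(n)$ vertices contain an isometric copy of every bounded subset of $\ell_\infty^n$. Together with the work of Mendel and Naor~\cite{MN08}, this rules out Euclidean distortion $o(\sqrt n)$. Driemel and Silvestri~\cite[Section~1.1]{DS17} observe that no non-trivial embedding into an $\ell_p$ space is known.

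General techniques give bounds that are at least linear in $n$. In fixed dimension, a set of curves of spread $\Delta$ has $\Delta^{O(n)}$ distinct elements, so Bourgain's theorem~\cite{Bou85} embeds it with distortion $O(n\log\Delta)$. Results for doubling spaces do not apply to the continuous distance, whose doubling dimension is unbounded even for constant $n$~\cite{DKS16}.

Techniques tailored to curves meet the same barrier. Driemel and Silvestri~\cite{DS17} snap curves to a random grid and obtain locality-sensitive hashing for the discrete distance with approximation factor $O(n)$. Their smaller factors come with collision probabilities that vanish as $n$ grows. Driemel and Krivo\v{s}ija~\cite{DK18} show that projecting onto a random line can lose a linear factor too. Projecting to logarithmically many dimensions does preserve distances~\cite{PR23,ELM26}, but its output is again a curve rather than a vector.

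A related question is how many bits are needed to compare two curves held by different parties. Meintrup et al.~\cite{MMR19} prove a linear lower bound for approximation factors below $\sqrt2$. For a general factor $\alpha$, the lower bound $\Omega(n/\alpha^2)$ for $\ell_\infty^n$ by Bar-Yossef et al.~\cite{BJKS04} carries over to curves. For dynamic time warping, Braverman et al.~\cite{BCKWY19} show that the one-way complexity is roughly $n/\alpha$. To our knowledge, no tight trade-off was known for the Fr\'echet distance.

\paragraph{Results.}
We show that, up to logarithmic factors, the Fr\'echet distance is no harder to embed in Hilbert space than $\ell_\infty^n$. For the continuous distance in fixed dimension we obtain distortion $O(\sqrt n\log^{3/2}(n\Delta))$, and arbitrary dimensions cost a further factor $\log^{O(1)}n$ (Theorem~\ref{thm:continuous}). For the discrete distance we obtain distortion $\sqrt n\log^{O(1)}n$, independently of dimension and spread (Theorem~\ref{thm:discrete}). Both bounds hold for every $L_p$ with $p\in[1,2]$, where they are optimal up to the logarithms (Theorem~\ref{thm:lower}). They yield data-independent hashing with approximation factor roughly $\sqrt n$, and a one-way protocol that matches the $\Omega(n/\alpha^2)$ lower bound (Section~\ref{sec:communication}). The embeddings are explicit, but we do not claim that they, or the hash functions, can be evaluated in polynomial time.

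Our starting point is the truncated smoothing that van der Horst, van Kreveld, Ophelders and Speckmann~\cite{HKOS24} use to speed up approximation algorithms. After fixing notation, we explain its role in Section~\ref{sec:outline}.

\section{Preliminaries}

A \emph{curve} is a sequence of vertices in $\R^d$ joined by straight \emph{edges}. We also view it as a piecewise-linear map $P\colon[0,1]\to\R^d$. Throughout, $n\ge2$ bounds the number of vertices.

Our main results are stated for the Euclidean norm on $\R^d$. The constructions in Sections~\ref{sec:length}, \ref{sec:single} and~\ref{sec:discrete} use the maximum norm, written $|x|$. For an edge $e$, we write $|e|$ for the distance between its endpoints in this norm. The word \emph{length} always refers to $\ell_1$ arc-length, and $\|\cdot\|$ is a Hilbert space norm. We write $A\lesssim B$ if $A\le(2d)^CB$ for an absolute constant $C$, and we set $\clip(x)=\min\{1,\max\{0,x\}\}$. The \emph{size} of $P$ is
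\[
\kappa(P)=1+\sum_{e}\ln(1+|e|).
\]

\paragraph{Fr\'echet distances.}
The \emph{continuous Fr\'echet distance} $d_F(P,Q)$ is the infimum, over non-decreasing surjections $f,g\colon[0,1]\to[0,1]$, of the largest distance between $P(f(t))$ and $Q(g(t))$. This definition applies to all continuous paths. For polygonal curves the infimum is attained by piecewise-linear $f$ and $g$~\cite{AG95}. We call $P$ and $Q$ \emph{$\delta$-aligned} if they have been reparameterized in this way so that $|P(t)-Q(t)|\le\delta$ for all $t$. Reparameterizing does not change the edges or the size.

A \emph{coupling} is a sequence of pairs of vertices that starts with the two first vertices, ends with the two last ones, and in each step advances by one vertex on one or both curves. The \emph{discrete Fr\'echet distance} $\ddF(P,Q)$ is the minimum over couplings of the largest distance within a pair.

\paragraph{Embeddings.}
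A map has \emph{distortion} at most $\alpha$ if, after rescaling, it multiplies every distance by a factor in $[1,\alpha]$. A set of curves has \emph{spread} at most $\Delta\ge2$ if, after rescaling, it lies in a ball of radius $\Delta$ and all nonzero distances are at least $1$. A random map into a Hilbert space $\mathcal H$ is a map into the Hilbert space $L_2(\mathcal H)$, with squared distances given by expectations. All our Hilbert spaces are separable, so they embed isometrically in $L_p$ for $1\le p<\infty$.

We reduce the dimension by the subspace argument of Ebbens et al.~\cite{ELM26}.

\begin{lemma}\label{lem:projection}
Let $G$ be a $k\times d$ matrix of independent $N(0,1/k)$ entries, for a suitable $k=O(\log n)$. For curves $P$ and $Q$, let $V$ consist of their edge vectors and all vectors $P(s)-Q(t)$. With probability at least $0.9$, the map $G$ multiplies all Euclidean norms on $V$ by factors in $[0.9,1.1]$. If $Z$ is the maximum of $1$ and all these factors, then $\E Z^3=O(1)$.
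\end{lemma}
\begin{proof}
The set $V$ is covered by $n^2$ subspaces of dimension at most three, one for each pair of edges. On one such subspace, the singular values of $G$ are within $(\sqrt3+t)/\sqrt k$ of $1$, except with probability $2e^{-t^2/2}$~\cite[Theorem~II.13]{DS01}. Both statements follow from a union bound.
\end{proof}

\paragraph{Square roots of densities.}
The square root of a probability density $\mu$ is a unit vector in $L_2$. The \emph{affinity} of two distributions is $\rho=\int\sqrt{\mu\mu'}$, so that $\|\sqrt\mu-\sqrt{\mu'}\|^2=2-2\rho$. We use three standard facts.
\begin{itemize}
\item[(A1)] Applying the same map to both random variables does not decrease the affinity. This follows from the Cauchy--Schwarz inequality.
\item[(A2)] Affinity is multiplicative over independent components. Hence $2-2\rho$ is subadditive.
\item[(A3)] Poisson processes with integrable intensities $f^2$ and $g^2$, where $f,g\ge0$, have affinity
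\[
e^{-(\|f\|^2+\|g\|^2)/2}\sum_{m\ge0}\langle f,g\rangle^m/m!=e^{-\|f-g\|^2/2}.
\]
Hence $2-2\rho\le\|f-g\|^2$.
\end{itemize}

\section{Outline of the embedding}\label{sec:outline}

Suppose that we want to separate curves whose distance exceeds a constant. If we snap to a random unit grid, a perturbation by $\delta$ changes each vertex with probability about $\delta$, and the outcome with probability about $n\delta$. For vectors there is a better method, familiar from the work of Raz~\cite{Raz08} and Kindler et al.~\cite{KORW08}: add smooth independent noise to every coordinate, and take the square root of the density. The errors then add in squares, for a total of $\sqrt n\,\delta$.

A curve has no coordinates to which we could add this noise, as nearby curves can have very different numbers of vertices. Instead we sample points along the curve by a Poisson process, perturb them, and keep only the resulting sequence. This requires a notion of length that is stable under perturbations. Ordinary length is not stable enough: a zigzag of amplitude $\delta$ adds about $\delta$ to the squared distance between the square-root densities, where we can afford only $\delta^2$.

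Truncated smoothing removes such zigzags. It shortens every edge by $\eps$ at both ends, and does not increase the Fr\'echet distance. It also creates new short edges, but van der Horst et al.~\cite{HKOS24} show that these cannot be numerous for all values of $\eps$. They pick a good $\eps$ for each pair of curves. An embedding has to treat one curve at a time, so in Section~\ref{sec:length} we take a weighted average of the smoothings over all $\eps$. An edge that is about to vanish in one smoothing still has length in the milder ones. We prove that this makes length stable in exactly the sense that (A3) requires.

In Section~\ref{sec:single} we sample from the averaged smoothing, at a reduced rate along long edges. This handles one scale, and in Section~\ref{sec:continuous} we combine $O(\log\Delta)$ scales. In Section~\ref{sec:discrete} we treat the discrete distance. There we arrange that each edge contributes significantly to only logarithmically many scales, which removes the dependence on $\Delta$.

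\section{Stabilizing the length of a curve}\label{sec:length}

As in~\cite{HKOS24}, we smooth each coordinate separately. We use a one-sided variant of truncated smoothing, known in hysteresis theory as the play operator. Weighted averages of play operators are known there as Prandtl--Ishlinskii operators~\cite{BS96}. We prove the properties that we need.

\subsection{Averaged smoothings}

Let $p$ be a coordinate of a curve $P$ and let $\eps\in(0,1]$. The \emph{$\eps$-smoothing} $p^\eps$ starts at $p(0)$ and moves only when it must in order to stay within $\eps$ of $p$. Formally, if $p$ is monotone on $[s,t]$, then
\begin{equation}\label{eq:play}
p^\eps(t)=\med\{p^\eps(s),\ p(t)-\eps,\ p(t)+\eps\}.
\end{equation}
This equals $\max\{p^\eps(s),p(t)-\eps\}$ if $p$ is non-decreasing, and $\min\{p^\eps(s),p(t)+\eps\}$ if it is non-increasing. So the definition is independent of how we subdivide $[0,1]$, and it commutes with reparameterization. The \emph{averaged smoothing} $\bar P$ is the path with coordinates
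\[
\bar p(t)=\int_0^1 4\eps^3\,p^\eps(t)\dd\eps .
\]

\begin{lemma}\label{lem:basic}
The smoothings have the following properties.
\begin{enumerate}
\item $|p^\eps(t)-p(t)|\le\eps$ and $|\bar P(t)-P(t)|\le1$ for all $t$.
\item Along an edge of $P$, all $p^\eps$ and $\bar p$ are monotone in the direction of $p$, and move no farther than $p$ does. Hence, on every time interval, the length of $\bar p$ is the average of the lengths of the $p^\eps$ with weight $4\eps^3$.
\item If $P$ and $Q$ are $\delta$-aligned, with corresponding coordinates $p$ and $q$, then $|p^\eps(t)-q^\eps(t)|\le\delta$ and $|\bar P(t)-\bar Q(t)|\le\delta$ for all $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two properties are immediate from~\eqref{eq:play}, as the weights integrate to $1$. For the third, subdivide $[0,1]$ into intervals on which both $p$ and $q$ are monotone, and use induction. A median changes by at most $\delta$ if each of its arguments does.
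\end{proof}

An \emph{onset} of $p^\eps$ is a time at which it starts to move, either for the first time or in the direction opposite to its previous movement. Thus $p^\eps$ is monotone on every interval with no onset in its interior. Although $p^\eps$ may move arbitrarily little between two onsets, $\bar p$ cannot.

\begin{lemma}\label{lem:onsets}
Let $t_1<\dots<t_N$ be the onsets of $p^\eps$, and let $t_0=0$. Then $N\le3\kappa(P)/\eps$, and $\bar p$ has length at least $\eps^5/80$ on each interval $[t_{i-1},t_i]$.
\end{lemma}
\begin{proof}
We first show that on each of these intervals, $p$ takes two values that differ by at least $\eps$. For $i=1$ we have $|p(t_1)-p(0)|=\eps$. Let $i>1$, and assume by symmetry that $p^\eps$ starts to rise at $t_i$. Let $t\in[t_{i-1},t_i]$ be the time at which it last stopped falling. Then $p(t)+\eps=p^\eps(t)=p^\eps(t_i)=p(t_i)-\eps$, as required.

It follows that the edges overlapping $[t_{i-1},t_i]$ satisfy $\sum_e\min\{1,|e|\}\ge\eps$. Along one edge $p^\eps$ moves in only one direction, so an edge overlaps at most two of the intervals. Hence $N\eps\le2\sum_e\min\{1,|e|\}\le3\kappa(P)$, where the sum is now over all edges.

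By Lemma~\ref{lem:basic}, the smoothing $p^\zeta$ has length at least $\eps-2\zeta$ on $[t_{i-1},t_i]$. So the length of $\bar p$ there is at least $\int_0^{\eps/2}4\zeta^3(\eps-2\zeta)\dd\zeta=\eps^5/80$.
\end{proof}

\subsection{Matching at nearly equal speeds}

Let $L_P$ be the length of $\bar P$, and let $\hat P\colon[0,L_P]\to\R^d$ be its parameterization by length. We compare two traversals through the square roots of their speeds, as is done in elastic shape analysis~\cite{SKJJ11}.

\begin{theorem}\label{thm:speed}
Let $\delta=d_F(P,Q)$ and $L=L_P+L_Q$. There are non-decreasing piecewise-linear surjections $\sigma\colon[0,L]\to[0,L_P]$ and $\tau\colon[0,L]\to[0,L_Q]$ such that
\[
\max_u|\hat P(\sigma(u))-\hat Q(\tau(u))|\lesssim\delta
\quad\text{and}\quad
\int_0^L\big(\sqrt{\sigma'}-\sqrt{\tau'}\big)^2\lesssim\delta^2\big(\kappa(P)+\kappa(Q)\big).
\]
\end{theorem}
\begin{proof}
Let the curves be $\delta$-aligned and write $\kappa=\kappa(P)+\kappa(Q)$. The cases $\delta=0$ and $L=0$ are trivial. Let $A(t)$ and $B(t)$ be the lengths of $\bar P$ and $\bar Q$ on $[0,t]$, and let $U=A+B$. Define the \emph{discrepancy} $D\colon[0,L]\to\R$ by $D(U(t))=A(t)-B(t)$. As $A$ and $B$ are non-decreasing, $D$ is well defined and $1$-Lipschitz. Set $\eta=8d\delta$. We approximate $D$ by a function whose derivative has small $L_2$ norm.

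\begin{claim}\label{clm:energy}
There is an absolutely continuous $H\colon[0,L]\to\R$ that agrees with $D$ at $0$ and $L$, with $|H-D|\le\eta$ and $\|H'\|\lesssim\delta\sqrt\kappa$.
\end{claim}
\begin{proof}
Fix a coordinate $c$, with functions $p$ and $q$, and fix $\eps$. Let $D_{c,\eps}(t)$ be the length of $p^\eps$ on $[0,t]$ minus that of $q^\eps$. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:layers}
D(U(t))=\sum_{c=1}^d\int_0^14\eps^3D_{c,\eps}(t)\dd\eps .
\end{equation}
On an interval where both $p^\eps$ and $q^\eps$ are monotone, their lengths are their displacements. So there $D_{c,\eps}$ changes by at most $2\delta$, again by Lemma~\ref{lem:basic}.

Let $v_1\le\dots\le v_M$ be the onsets of $p^\eps$ and $q^\eps$ together, so $M\le3\kappa/\eps$. If $M=0$, then $D_{c,\eps}=0$ and we set $h_{c,\eps}=0$. Otherwise, take the intervals $[0,v_1],[v_1,v_3],[v_3,v_5],\dots$ for as long as their endpoints exist, and extend the last one to end at $1$. This gives at most $M$ intervals, and they have two properties.
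\begin{itemize}
\item On each of them $U$ grows by at least $\eps^5/80$. This follows from Lemma~\ref{lem:onsets}, since $v_1$ is a first onset, and any three consecutive $v_i$ include two from the same curve.
\item On each of them the values of $D_{c,\eps}$ differ by at most $8\delta$, since at most three onsets lie in its interior.
\end{itemize}
Let $h_{c,\eps}\colon[0,L]\to\R$ linearly interpolate the points $(U(t),D_{c,\eps}(t))$, where $t$ ranges over the endpoints of the intervals. Then $|h_{c,\eps}(U(t))-D_{c,\eps}(t)|\le8\delta$ for all $t$, and the difference is zero for $t\in\{0,1\}$. Moreover,
\[
\|h_{c,\eps}'\|^2\le M\cdot\frac{(8\delta)^2}{\eps^5/80}=O(\delta^2\kappa/\eps^6).
\]
Set $H=\sum_c\int_0^14\eps^3h_{c,\eps}\dd\eps$. By~\eqref{eq:layers}, it is within $\eta$ of $D$ and has the same end values. The weight $\eps^3$ cancels the factor $\eps^{-3}$ in the bound on $\|h'_{c,\eps}\|$, so Minkowski's inequality gives $\|H'\|=O(d\delta\sqrt\kappa)$.
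\end{proof}

To obtain monotone traversals we need the approximation to be $1$-Lipschitz.

\begin{claim}\label{clm:lipschitz}
There is a $1$-Lipschitz piecewise-linear $J\colon[0,L]\to\R$ that agrees with $D$ at $0$ and $L$, with $|J-D|\le16\eta$ and $\|J'\|\le4\|H'\|$.
\end{claim}
\begin{proof}
Let $u_0=0$, and let $u_{i+1}$ be the first $u>u_i$ with $|D(u)-D(u_i)|=4\eta$. Let $u_m$ be the last point obtained. If $m=0$, let $J$ be the affine function with the end values of $D$. It is within $8\eta$ of $D$. As $H$ has the same end values, $\|J'\|\le\|H'\|$.

If $m>0$, replace $u_m$ by $L$ and let $J$ linearly interpolate $D$ at the points $u_i$. Consider one of the resulting intervals, of width $\ell$. On it, both $D$ and $J$ stay within $8\eta$ of their common initial value. Hence $|J-D|\le16\eta$ there, and the interval contributes at most $64\eta^2/\ell$ to $\|J'\|^2$. It contains a subinterval over which $D$ changes by $4\eta$, and so $H$ changes by at least $2\eta$. By Cauchy--Schwarz, it contributes at least $4\eta^2/\ell$ to $\|H'\|^2$.

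In both cases $J$ is $1$-Lipschitz because it interpolates $D$.
\end{proof}

Now set $\sigma(u)=(u+J(u))/2$ and $\tau(u)=(u-J(u))/2$. These are non-decreasing surjections onto $[0,L_P]$ and $[0,L_Q]$. For $u=U(t)$ they are within $8\eta$ of $A(t)$ and $B(t)$, respectively. Since $\hat P$ and $\hat Q$ are $1$-Lipschitz,
\[
|\hat P(\sigma(u))-\hat Q(\tau(u))|\le|\bar P(t)-\bar Q(t)|+16\eta\lesssim\delta .
\]
Finally, $\sigma'+\tau'=1$ implies $(\sqrt{\sigma'}-\sqrt{\tau'})^2\le(\sigma'-\tau')^2=(J')^2$. The two claims bound the integral of this quantity.
\end{proof}

\section{Embedding a single scale}\label{sec:single}

Every sample that we take adds to the distance between the embedded curves. We therefore cannot sample long edges at a constant rate. We first define a weight that decays away from the corners of a curve, and then use it to sample.

\subsection{Weighting the corners}

For a closed interval $I\subseteq[0,L_P]$, let $\diam(I)$ be the diameter of $\hat P(I)$. Let $\dev(I)$ be the Fr\'echet distance between the restriction of $\hat P$ to $I$ and the segment joining its endpoints. Note that $\dev(I)\le\diam(I)$. We define
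\[
w_P(s)=\sup_{I\ni s}\frac{\clip(\dev(I)-2)}{\sqrt{1+\diam(I)}} .
\]
This weight does not refer to the vertices of $P$, but we use them to bound it. Let $V_P\subseteq[0,L_P]$ be the positions of $\hat P$ at the times when $P$ is at a vertex, and let
\[
b_P(s)=\big(1+\dist(s,V_P)/d\big)^{-1/2}.
\]

\begin{lemma}\label{lem:weight}
The weights have the following properties.
\begin{enumerate}
\item $w_P\le b_P\le1$ and $\int b_P^2\le2d\,\kappa(P)$.
\item If $\dev(I)\ge3$, then $\int_Iw_P^2\ge3/4$.
\item If $\sigma$ and $\tau$ are non-decreasing surjections with $|\hat P\circ\sigma-\hat Q\circ\tau|\le\gamma$, then $w_P\circ\sigma-w_Q\circ\tau\le3\gamma\cdot b_P\circ\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $I$ has no point of $V_P$ in its interior. Then the path on $I$ and its chord are both within Fr\'echet distance $1$ of the same part of an edge of $P$, so $\dev(I)\le2$. Hence an interval $I\ni s$ with $\dev(I)>2$ contains a point of $V_P$. Between $s$ and the nearest such point, all coordinates of $\hat P$ are monotone. This gives
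\begin{equation}\label{eq:diam}
\diam(I)\ge\dist(s,V_P)/d\qquad\text{whenever $s\in I$ and $\dev(I)>2$},
\end{equation}
and so $w_P\le b_P$. The part of $\hat P$ that corresponds to an edge $e$ has length at most $d|e|$. It thus contributes at most $2d\ln(1+|e|/2)$ to $\int b_P^2$. This proves the first property.

If $\dev(I)\ge3$, then $w_P^2\ge1/(1+\diam(I))$ on all of $I$. The width of $I$ is at least $\diam(I)\ge3$, which proves the second property.

For the third, fix $u$ and an interval $I\ni\sigma(u)$ with $\dev(I)>2$. The interval $\tau(\sigma^{-1}(I))$ contains $\tau(u)$. Its deviation and diameter on $\hat Q$ differ from those of $I$ on $\hat P$ by at most $2\gamma$. Since $1-(1+x)^{-1/2}\le x/2$ for $x\ge0$, the fraction in the definition of the weight decreases by at most $(2\gamma+\gamma)/\sqrt{1+\diam(I)}$. By~\eqref{eq:diam}, this is at most $3\gamma\,b_P(\sigma(u))$.
\end{proof}

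\subsection{Sampling a curve}

For $x\in\R^d$, let $\Phi_x(y)=\prod_c\cos(\pi(y_c-x_c)/2)$ if $|y-x|\le1$, and $\Phi_x(y)=0$ otherwise. Then $\Phi_x^2$ is a probability density, and we call a draw from it a \emph{noisy copy} of $x$. Each partial derivative of $\Phi_x$ has $L_2$ norm $\pi/2$, so $\|\Phi_x-\Phi_{x'}\|\lesssim|x-x'|$.

Fix $K\ge2$ and set $\Lambda=4\ln(128dK)$. Let $s_1<\dots<s_m$ be a Poisson process on $[0,L_P]$ with intensity $\Lambda w_P^2$. A \emph{sample} of $P$ is a sequence of independent noisy copies of
\[
\hat P(0),\ \hat P(s_1),\ \dots,\ \hat P(s_m),\ \hat P(L_P).
\]
The positions $s_i$ are not part of the sample. The sample has a density $\mu_P$ on the disjoint union of the spaces $(\R^d)^j$ with $j\ge2$. We set $\Psi(P)=\sqrt{\mu_P}$.

\begin{lemma}\label{lem:accurate}
If $\kappa(P)\le K$, then with probability at least $15/16$ the curve through a sample of $P$ is within Fr\'echet distance $5$ of $P$.
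\end{lemma}
\begin{proof}
Cut $[0,L_P]$ into consecutive intervals on which $w_P^2$ has integral $1/4$, and a remainder with smaller integral. There are at most $8dK$ full intervals. Each has no $s_i$ in its interior with probability $e^{-\Lambda/4}$, so all are hit with probability at least $15/16$. In that case, by Lemma~\ref{lem:weight}, every gap between consecutive points of $0,s_1,\dots,s_m,L_P$ has deviation below $3$. The curve through the corresponding points of $\hat P$ is then within distance $3$ of $\hat P$. The noise and the smoothing each add at most $1$.
\end{proof}

\begin{theorem}\label{thm:single}
For every $K\ge2$, the map $\Psi$ sends curves in $\R^d$ to unit vectors and satisfies:
\begin{enumerate}
\item $\|\Psi(P)-\Psi(Q)\|^2\lesssim d_F(P,Q)^2\,(\kappa(P)+\kappa(Q))\log K$ for all curves $P$ and $Q$;
\item $\langle\Psi(P),\Psi(Q)\rangle\le1/2$ if $d_F(P,Q)>10$ and $\kappa(P),\kappa(Q)\le K$.
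\end{enumerate}
\end{theorem}
\begin{proof}
Let $\delta=d_F(P,Q)$, take $\sigma$ and $\tau$ from Theorem~\ref{thm:speed}, and write $X=\hat P\circ\sigma$ and $Y=\hat Q\circ\tau$. Let $a_P=(w_P\circ\sigma)\sqrt{\sigma'}$ and $a_Q=(w_Q\circ\tau)\sqrt{\tau'}$. On $[0,L]\times\R^d$, define
\[
f(u,y)=\sqrt\Lambda\,a_P(u)\,\Phi_{X(u)}(y),\qquad g(u,y)=\sqrt\Lambda\,a_Q(u)\,\Phi_{Y(u)}(y).
\]
Take a Poisson process with intensity $f^2$, list its $y$-coordinates in order of $u$, and add noisy copies of the two endpoints of $\hat P$. By the substitution $s=\sigma(u)$, the result has density $\mu_P$. The same procedure produces $\mu_Q$ from $g^2$. Facts (A1)--(A3) therefore give
\[
\|\Psi(P)-\Psi(Q)\|^2\le\|f-g\|^2+\|\Phi_{X(0)}-\Phi_{Y(0)}\|^2+\|\Phi_{X(L)}-\Phi_{Y(L)}\|^2 .
\]
The last two terms are $\lesssim\delta^2$. As the $\Phi_x$ are unit vectors, the first equals
\[
\Lambda\int_0^L\Big[(a_P-a_Q)^2+a_Pa_Q\,\|\Phi_{X}-\Phi_{Y}\|^2\Big].
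\]
Let $\beta=(b_P\circ\sigma)^2\sigma'+(b_Q\circ\tau)^2\tau'$. By Lemma~\ref{lem:weight} we have $a_Pa_Q\le\beta$ and $\int\beta\le2d(\kappa(P)+\kappa(Q))$. At a point where $w_P\circ\sigma\ge w_Q\circ\tau$, the same lemma gives
\[
|a_P-a_Q|\le(w_P\circ\sigma-w_Q\circ\tau)\sqrt{\sigma'}+\big|\sqrt{\sigma'}-\sqrt{\tau'}\big|
\lesssim\delta\sqrt\beta+\big|\sqrt{\sigma'}-\sqrt{\tau'}\big| .
\]
By symmetry, the resulting bound holds at all other points too. So the integrand is $\lesssim\delta^2\beta+(\sqrt{\sigma'}-\sqrt{\tau'})^2$, and Theorem~\ref{thm:speed} yields the first statement.

For the second, let $\mathcal E$ be the set of sequences whose curve is within distance $5$ of $P$. None of these curves is within distance $5$ of $Q$. By Lemma~\ref{lem:accurate}, both $\mu_Q(\mathcal E)$ and $1-\mu_P(\mathcal E)$ are at most $1/16$. Applying Cauchy--Schwarz on $\mathcal E$ and on its complement bounds the affinity by $1/4+1/4$.
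\end{proof}

\section{An embedding for the continuous distance}\label{sec:continuous}

Each scaled copy of $\Psi$ expands distances by roughly $\sqrt n$, and each pair of curves is separated by the copy at the scale of their distance. It remains to concatenate these copies.

\begin{theorem}\label{thm:continuous}
Consider the curves with at most $n$ vertices in a Euclidean ball of radius $\Delta$ in $\R^d$. There is a map $F$ from these curves into Hilbert space with $\|F(P)-F(Q)\|\le\alpha\,d_F(P,Q)$ for all $P,Q$, and $\|F(P)-F(Q)\|\ge d_F(P,Q)$ whenever $d_F(P,Q)\ge1$. For fixed $d$ we have $\alpha=O(\sqrt n\log^{3/2}(n\Delta))$. For arbitrary $d$, this bound increases by a factor $\log^{O(1)}n$.
\end{theorem}
\begin{proof}
Let $G$ and $k$ be as in Lemma~\ref{lem:projection}. For fixed $d$, instead let $G$ be the identity and $k=d$. Apply Theorem~\ref{thm:single} in $\R^k$ with $K=1+n\ln(1+320\sqrt k\Delta)$, and define the random map
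\[
F(P)=\bigoplus_r r\,\Psi(GP/r),
\]
where $r$ ranges over the powers of two in $[1/(80\sqrt k),\Delta]$.

Let $P$ and $Q$ have Fr\'echet distance $\delta$ in the Euclidean norm, and let $Z$ be as in Lemma~\ref{lem:projection}. The curves $GP/r$ and $GQ/r$ have distance at most $Z\delta/r$. Their sizes are at most $ZK$, since $\ln(1+Zx)\le Z\ln(1+x)$. Summing over the scales gives
\[
\E\|F(P)-F(Q)\|^2\le(2k)^{O(1)}\cdot\E Z^3\cdot\delta^2K\log K\log(k\Delta)\le(2k)^{O(1)}\delta^2\,n\log^3(n\Delta).
\]

Now let $\delta\ge1$. With probability at least $0.9$, all these sizes are at most $K$, and the Fr\'echet distance $\delta'$ between $GP$ and $GQ$ in the maximum norm lies in $[\delta/(2\sqrt k),4\Delta]$. One of our scales then satisfies $\delta'/40\le r\le\delta'/20$. By Theorem~\ref{thm:single}, the components of $F(P)$ and $F(Q)$ at this scale are at distance at least $r$. Hence $\E\|F(P)-F(Q)\|^2=\Omega(\delta^2/k)$, and rescaling $F$ completes the proof.
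\end{proof}

\section{Removing the spread for the discrete distance}\label{sec:discrete}

In this section $\lesssim$ also hides factors $\log^{O(1)}n$. For a scale $r>0$, we write
\[
\nu_r(P)=\sum_e\min\{1,|e|/r\}.
\]

\subsection{A single scale}

We reduce to the continuous case by lifting the vertices into a cube, in such a way that a lifted vertex can be close to a lifted edge only if the vertex is close to an endpoint of the edge.

\begin{lemma}\label{lem:discrete_single}
For every $r>0$ there is a map $\Gamma_r$ from curves with at most $n$ vertices to unit vectors such that, with $\delta=\ddF(P,Q)$:
\begin{enumerate}
\item $\|\Gamma_r(P)-\Gamma_r(Q)\|^2\lesssim(\delta/r)^2(1+\nu_r(P)+\nu_r(Q))$;
\item $\langle\Gamma_r(P),\Gamma_r(Q)\rangle\le3/4$ if $\delta\ge r$.
\end{enumerate}
\end{lemma}
\begin{proof}
By scaling we may assume $r=2$. Let $S_1,\dots,S_k$ be independent Poisson processes of intensity $1$ in $\R^d$. Define $\lambda\colon\R^d\to[0,30]^k$ by
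\[
\lambda_i(x)=30\clip\big(d\,(2\dist(x,S_i)-1)\big).
\]
This map is $60d$-Lipschitz. Let $\lambda P$ be the curve through the images of the vertices of $P$. Then $\kappa(\lambda P)\le4n$ and $\kappa(\lambda P)\lesssim1+\nu_2(P)$, and $d_F(\lambda P,\lambda Q)\le60d\delta$. Let $\Gamma_2(P)$ be the random vector $\Psi(\lambda P)$, with $K=4n$. For $k=O(\log n)$, the first statement follows from Theorem~\ref{thm:single}.

Consider points with $|x-y|\ge2$. The cube of side $1$ centered at $x$ is disjoint from the cube of side $1+1/d$ centered at $y$. With probability at least $(1-1/e)e^{-e}$, the set $S_i$ meets the first cube and misses the second. Then $\lambda_i(x)=0$ and $\lambda_i(y)=30$. For a suitable $k=O(\log n)$, with probability at least $1/2$, such an index $i$ exists for every ordered pair of vertices of $P$ and $Q$ at distance at least $2$.

Assume this event, and suppose that $\lambda P$ and $\lambda Q$ can be $10$-aligned. Whenever one of them is at a vertex $\lambda(x)$, round the position on the other to the nearer end $\lambda(y)$ of its edge, rounding midpoints down. All coordinates are non-negative, so each coordinate of that position is at least half the same coordinate of $\lambda(y)$. If $|x-y|\ge2$, some coordinate would thus be $0$ on one curve and at least $15$ on the other. Hence $|x-y|<2$. The resulting pairs of vertices form a monotone sequence in which every vertex occurs. After deleting repetitions this is a coupling, so $\delta<2$.

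Thus $\delta\ge2$ implies $d_F(\lambda P,\lambda Q)>10$ with probability at least $1/2$. By Theorem~\ref{thm:single}, the expected inner product is then at most $3/4$.
\end{proof}

\subsection{Combining all scales}

We cannot concatenate the maps $r\Gamma_r$ over all scales, since an edge $e$ contributes to every scale below $|e|$. Instead, at each scale we cut the curve at its very long edges and embed the parts separately. To cut consistently we use a random grid, and we damp the map near the grid boundary as in Rao's embedding~\cite{Rao99}.

Let $r$ be an integer power of two and let $W_r=16dnr$. Take a uniformly shifted grid with cells of width $W_r$. Let $m(P)$ be the smallest distance from a vertex of $P$ to the grid boundary. A \emph{run} is a maximal sequence of consecutive vertices in one cell, and we denote the runs of $P$ by $P_1,P_2,\dots$. A run is \emph{active} if the index of its cell differs by at most $4$, in every coordinate, from that of the previous run or from that of the next run. So a run is active if it is joined to a neighboring run by an edge with $|e|\le4W_r$. Conversely, every active run is joined to a neighboring run by an edge with $|e|\le5W_r$.

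For a run $X$, let $c(X)$ be the center of its bounding box and let $\theta(X)=\clip(8\diam(X)/r-1)$. Let $T(x)=(\cos x_1,\sin x_1,\dots,\cos x_d,\sin x_d)$. Let $\chi_j$ be $1$ if $P_j$ is active and $0$ otherwise. We define
\[
R_r(P)=\bigoplus_{j=1}^n\Big(\theta(P_j)\,\Gamma_r(P_j),\ \chi_j\,T(c(P_j)/r)\Big),
\qquad
F_r(P)=r\clip\big(m(P)/r-1\big)\,R_r(P),
\]
where entries beyond the last run are zero. The first entry of a run records its shape. The second records its location, but only at scales where the run has a neighbor nearby.

We charge the cost of scale $r$ to
\[
N_r(P)=\sum_{e\,:\,|e|\le5W_r}\min\{1,|e|/r\}.
\]
An edge contributes at most $2$ in total to the scales $r\ge|e|$, and it contributes to $O(\log(dn))$ other scales. Hence $\sum_rN_r(P)\lesssim n$.

Fix curves $P$ and $Q$, let $\delta=\ddF(P,Q)$, and fix an optimal coupling. If $m(P)>\delta$, then coupled vertices lie in the same cell. In this case the two curves visit the same sequence of cells, and $Q_j$ consists of exactly the vertices coupled to $P_j$. We say that the runs \emph{correspond}. We then have $\ddF(P_j,Q_j)\le\delta$ for all $j$. Equality holds for some $j$, because couplings of the runs can be concatenated.

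\begin{lemma}\label{lem:expansion}
For every scale and every shift, $\|F_r(P)-F_r(Q)\|^2\lesssim\delta^2(N_r(P)+N_r(Q))$.
\end{lemma}
\begin{proof}
If $m(P)\le r$, then $F_r(P)=0$. If $m(P)>r$, then every edge between two runs has $|e|>r$, so at most $2N_r(P)$ runs are active. A run with $\theta(P_j)>0$ has $\nu_r(P_j)\ge1/8$, and $\sum_j\nu_r(P_j)\le N_r(P)$. Hence $\|R_r(P)\|^2\lesssim N_r(P)$ if $m(P)>r$. In either case $\|F_r(P)\|^2\lesssim r^2N_r(P)$, and likewise for $Q$. This proves the lemma for $\delta\ge r$.

Let $\delta<r$. If both vectors are zero we are done, so by symmetry assume $m(P)>r$. The runs then correspond, and have the same values $\chi_j$. Since $|m(P)-m(Q)|\le\delta$,
\[
\|F_r(P)-F_r(Q)\|\le\delta\,\|R_r(P)\|+r\,\|R_r(P)-R_r(Q)\| .
\]
We have already bounded the first term. For the second, note that $|c(P_j)-c(Q_j)|\le\delta$. So the location entries contribute $\lesssim(\delta/r)^2N_r(P)$ to $\|R_r(P)-R_r(Q)\|^2$. The two shape entries with index $j$ are both zero unless $\nu_r(P_j)+\nu_r(Q_j)\ge1/8$. In that case, Lemma~\ref{lem:discrete_single} and $|\theta(P_j)-\theta(Q_j)|\le16\delta/r$ show that they contribute $\lesssim(\delta/r)^2(\nu_r(P_j)+\nu_r(Q_j))$. Summing over $j$ completes the proof.
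\end{proof}

Let $c(P)$ denote the center of the bounding box of the whole curve.

\begin{lemma}\label{lem:contraction}
If $\delta>0$, then $|c(P)-c(Q)|\ge\delta/2$, or $\E\|F_r(P)-F_r(Q)\|^2=\Omega(\delta^2)$ for some scale $r$.
\end{lemma}
\begin{proof}
Call a grid at scale $r$ \emph{padded} if $m(P),m(Q)\ge2r$. At every scale this fails with probability at most $2n\cdot d\cdot4r/W_r=1/2$. For a padded grid we have $F_r=rR_r$ on both curves. Assume that $|c(P)-c(Q)|<\delta/2$. It suffices to find a scale at which every padded grid gives $\|F_r(P)-F_r(Q)\|\ge\delta/4$.

First take the scale with $r\le\delta<2r$. Suppose that it does not have this property, and fix a padded grid for which the inequality fails. The runs correspond, so there is a $j$ with $\ddF(P_j,Q_j)=\delta$.

If $P_j$ or $Q_j$ has diameter at least $r/4$, then its value of $\theta$ is $1$. By Lemma~\ref{lem:discrete_single}, the squared distance between the shape entries is at least $\min_\theta(1-\frac32\theta+\theta^2)=7/16$. Then $\|F_r(P)-F_r(Q)\|\ge r/2>\delta/4$, a contradiction.

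So both runs have diameter below $r/4$, which implies $\delta/2\le|c(P_j)-c(Q_j)|\le\delta$. On the unit circle, an arc of angle $x\le\pi$ has a chord of at least $2x/\pi$. Hence
\begin{equation}\label{eq:location}
r'\,\big\|T(c(P_j)/r')-T(c(Q_j)/r')\big\|\ge\delta/\pi>\delta/4\qquad\text{for all }r'\ge r .
\end{equation}
Taking $r'=r$ shows that $P_j$ is not active. It is also not the only run, by our assumption on $c(P)$ and $c(Q)$.

Let $g$ be the smallest value of $|e|$ among the one or two edges that join $P_j$ to the rest of $P$. Then $g>4W_r$, so there is a scale $r'>r$ with $2W_{r'}<g\le4W_{r'}$. Consider any padded grid at scale $r'$. The vertices of $P_j$ lie in one cell, since their diameter is below $r'$. Their neighbors on $P$ lie in other cells, since $g>W_{r'}$. So $P_j$ is a run for this grid too, and it is active. The runs correspond, so the run of $Q$ with the same index consists of the vertices coupled to $P_j$. This run is $Q_j$. By~\eqref{eq:location}, the scale $r'$ has the required property.
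\end{proof}

Now let $F(P)=c(P)\oplus\bigoplus_rF_r(P)$, where $r$ ranges over all integer powers of two. The vectors $F_r$ vanish on one-vertex curves, so comparing $P$ with such a curve in Lemma~\ref{lem:expansion} shows that $F(P)$ has finite norm. The two lemmas and $\sum_rN_r\lesssim n$ give
\[
\Omega(\delta^2)\le\E\|F(P)-F(Q)\|^2\lesssim n\,\delta^2 .
\]
Finally, for curves in a Euclidean space of arbitrary dimension we use $F(GP)$, with $G$ from Lemma~\ref{lem:projection}. Measured in the maximum norm on $\R^k$, the projection multiplies the discrete Fr\'echet distance by at most $Z$, and with probability at least $0.9$ by at least $0.9/\sqrt k$. As $k=O(\log n)$, all factors that depend on the dimension become $\log^{O(1)}n$. We have proved:

\begin{theorem}\label{thm:discrete}
For every $d$, the space of all curves with at most $n$ vertices in Euclidean space $\R^d$, under the discrete Fr\'echet distance, embeds into Hilbert space with distortion $\sqrt n\log^{O(1)}n$.
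\end{theorem}

\section{A matching lower bound}\label{sec:lower}

The lower bound combines two known ingredients: the embedding of $\ell_\infty^n$ into curves~\cite{IM04}, and the Fourier-analytic proof of metric cotype for Hilbert space~\cite{MN08}. We include the argument to cover both distances and all $p\in[1,2]$. For $z\in\{0,\dots,M\}^n$, let $C_z$ be the one-dimensional curve whose $j$-th vertex is $(-1)^j(2M+z_j)$.

\begin{lemma}\label{lem:cube}
We have $d_F(C_z,C_{z'})=\ddF(C_z,C_{z'})=\max_j|z_j-z'_j|$.
\end{lemma}
\begin{proof}
Pairing vertices with equal index bounds both distances from above by the right-hand side, which is at most $M$. Consider a $\delta$-alignment with $\delta\le M$. It matches each vertex of $C_z$ to a point of the same sign. The curve $C_{z'}$ has exactly $n$ maximal intervals of constant nonzero sign, so the $j$-th vertex is matched into the $j$-th interval. There $|C_{z'}|\le2M+z'_j$, which gives $\delta\ge z_j-z'_j$. By symmetry $\delta\ge|z_j-z_j'|$. The lemma follows from $d_F\le\ddF$.
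\end{proof}

\begin{theorem}\label{thm:lower}
For $n\ge4$ there is a set of one-dimensional curves with $n$ vertices and spread $O(\sqrt n)$ that, under either Fr\'echet distance, requires distortion $\Omega(\sqrt n)$ in $L_p$ for every $p\in[1,2]$.
\end{theorem}
\begin{proof}
Let $M=\lceil\sqrt n\rceil$. Let $x$ be uniform in $\Z_{2M}^n$, let $\xi$ be uniform in $\{-1,0,1\}^n$, and let $\mathbf e_j$ be the $j$-th unit vector. Every map $f$ from $\Z_{2M}^n$ into Hilbert space satisfies
\begin{equation}\label{eq:cotype}
\sum_{j=1}^n\E\|f(x+M\mathbf e_j)-f(x)\|^2\le4M^2\,\E\|f(x+\xi)-f(x)\|^2 .
\end{equation}
By Parseval's identity it suffices to check this for the characters $\exp(\pi i\langle k,x\rangle/M)$. If $k$ has $t$ odd coordinates, the left side is $4t$. The expectation on the right is $2-2\prod_j(1+2\cos(\pi k_j/M))/3$. Every factor has absolute value at most $1$, and at most $1-1/M^2$ if $k_j$ is odd. As $t\le M^2$, the expectation is at least $2(1-e^{-t/M^2})\ge t/M^2$. This proves~\eqref{eq:cotype}.

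Let $z(x)_j\in\{0,\dots,M\}$ be the cyclic distance from $x_j$ to $0$. Let $F$ embed the curves $C_z$ in $L_p$, multiplying distances by factors in $[1,\alpha]$. By Schoenberg's theorem~\cite{Sch38}, $L_p$ with its distances raised to the power $p/2$ embeds isometrically in Hilbert space. So~\eqref{eq:cotype} holds for $x\mapsto F(C_{z(x)})$, with $p$-th powers of $L_p$ distances in place of squares.

Adding $\xi$ changes each $z_j$ by at most $1$, while adding $M\mathbf e_j$ replaces $z_j$ by $M-z_j$. By convexity, $\E|M-2z_j|^p\ge M^p\int_0^1|1-2s|^p\dd s\ge M^p/3$. Lemma~\ref{lem:cube} now gives $nM^p/3\le4M^2\alpha^p$. Since $M^2\le4n$, we conclude that $\alpha\ge M/48$.
\end{proof}

\section{Hashing and communication}\label{sec:communication}

In this section, distances are either continuous or discrete Fr\'echet distances, between curves with at most $n$ vertices in a fixed Euclidean ball of radius $\Delta$. We first compose our embeddings with the hash functions of Datar et al.~\cite{DIIM04}.

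\begin{corollary}\label{cor:hash}
For every $r\ge1$ there is a random hash function on curves under which two curves collide with probability at least $0.9$ if their distance is at most $r$, and at most $0.1$ if it is at least $cr$. Here $c=\sqrt n\log^{O(1)}(n\Delta)$. For the discrete distance, $c=\sqrt n\log^{O(1)}n$.
\end{corollary}
\begin{proof}
Let $F$ be the embedding of Theorem~\ref{thm:continuous} or~\ref{thm:discrete}. It expands distances by at most some factor $\alpha$, and we scale it so that it does not contract distances of at least $1$. Let $\gamma$ be the centered Gaussian process on the Hilbert space whose covariance is the inner product. Hash $P$ to $\lfloor\gamma(F(P))/(10\alpha r)+b\rfloor$, with $b$ uniform in $[0,1]$. Curves at distance at most $r$ are separated with probability at most $0.1$. Curves at distance at least $100\alpha r$ collide only if a standard normal variable has absolute value at most $0.1$, which has probability below $0.1$.
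\end{proof}

In the \emph{$\alpha$-gap problem}, Alice holds $P$ and Bob holds $Q$. Using public randomness, they must distinguish distance at most $1$ from distance greater than $\alpha$, with probability at least $2/3$. Alice can cut her curve into blocks that are short enough to hash. Bob does not know the matching cuts in his curve, but he can try them all.

\begin{theorem}\label{thm:communication}
For every $\alpha\ge2$, the $\alpha$-gap problem has a one-way protocol with $(1+n/\alpha^2)\log^{O(1)}(n\Delta)$ bits. If $\Delta\ge6\alpha$, every protocol needs $\Omega(1+n/\alpha^2)$ bits, even in one dimension and with any number of rounds.
\end{theorem}
\begin{proof}
Choose $\ell=\log^{O(1)}(n\Delta)$, with $\ell\ge1$, such that Corollary~\ref{cor:hash} holds with $c=\ell\sqrt m$ for curves with at most $m\le n$ vertices. Let $m=\min\{n,\lfloor(\alpha/(8\ell))^2\rfloor\}$. If $m<2$, then $\alpha$ is polylogarithmic, and Alice sends the projection of $P$ from Lemma~\ref{lem:projection}, with each vertex rounded to within $0.1$. Bob compares it with the projection of $Q$, and finds a distance of at most $1.2$ or at least $1.7$.

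Otherwise, Alice cuts $P$ into $O(n/m)$ blocks of at most $m$ vertices, with consecutive blocks sharing an endpoint. For every block she sends $O(\log(n\Delta))$ independent hash values for $r=4$, each reduced to one bit by a public random function.

Bob chooses a set of cut points on $Q$. In the discrete case these are the vertices. In the continuous case he adds $O(n\Delta)$ points, so that consecutive cut points are at most $1$ apart. For each subcurve between two cut points, which may coincide, he fixes a \emph{proxy} if one exists. This is a curve in the ball with at most $m$ vertices that is within distance $2$ of the subcurve. The proxies do not depend on the public randomness.

Bob tests every block against every proxy, and the test passes if at least $3/4$ of their hash bits agree. Note that $4\ell\sqrt m\le\alpha/2\le\alpha-2$. By Chernoff and union bounds, with probability at least $2/3$ all pairs at distance at most $4$ pass, and all pairs at distance above $\alpha-2$ fail. Bob accepts if $Q$ can be cut into consecutive subcurves whose proxies pass the tests with the respective blocks.

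Assume that the tests behave as stated. If Bob accepts, concatenating the matchings shows that $P$ and $Q$ have distance at most $\alpha$. Conversely, suppose their distance is at most $1$. Cut $Q$ according to an optimal matching, and move each cut back to the nearest cut point at or before it. Each resulting subcurve is within distance $2$ of its block. So it has a proxy, and this proxy is within distance $4$ of the block. Hence Bob accepts.

Bar-Yossef et al.~\cite{BJKS04} prove that for $z,z'\in\{0,\dots,M\}^n$, distinguishing $\ell_\infty$ distance at most $1$ from distance $M$ takes $\Omega(n/M^2)$ bits of randomized communication. The lower bound follows from Lemma~\ref{lem:cube} with $M=\lfloor\alpha\rfloor+1$.
\end{proof}

\section{Concluding remarks}

We determined the Euclidean distortion of the Fr\'echet distance, and its approximate communication complexity, up to logarithmic factors. In both respects, the freedom to realign curves costs little beyond the maximum norm itself. The reason is Theorem~\ref{thm:speed}, which converts closeness in the Fr\'echet distance into closeness of speeds in $L_2$. That theorem loses no logarithms and may be useful elsewhere.

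Several questions remain. We do not know whether the logarithmic factors in the distortion are necessary. In particular, our bound for the continuous distance depends on the spread. The argument of Section~\ref{sec:discrete} does not directly extend to it, since a vertex can be matched to the interior of a very long edge. It would also be valuable to have hash functions with approximation factor close to $\sqrt n$ that can be evaluated in polynomial time. The obstacle is to compute a random projection of $\sqrt{\mu_P}$, whose domain consists of sequences of roughly $n$ points.

\end{document}
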